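\documentclass[10pt,journal,letterpaper]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newenvironment{scheme}[1]{\par\medskip\noindent\textbf{Scheme #1.}\begin{enumerate}}{\end{enumerate}\medskip}

\newcommand{\ave}{\mathcal{E}}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\E}[1]{\mathsf{E}\!\left[#1\right]}

\title{A Short Derivation of the Photon Efficiency of Optical Key Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kochman, Wang, and Wornell showed that a lossy optical channel carrying $\ave$ photons per slot yields at most $\log(1/\ave)+O(1)$ secret nats per detected photon as $\ave$ tends to zero, and that frame-based schemes with direct detection come within a constant of this limit. We give a short proof of this result, and of the accompanying results on simpler schemes and on coherent states. The key carried by pulse positions is found by counting the frames in which the eavesdropper receives no photon. The coherent-state converse, previously deduced from a refined capacity theorem for the Poisson channel, is reduced to a one-line inequality. The argument also improves the constant term for the main source-model scheme and corrects the constant term for the coherent-state scheme.
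\end{abstract}

\begin{IEEEkeywords}
Secret-key agreement, bosonic channel, photon efficiency, pulse-position modulation, Poisson channel.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{T}{wo} terminals with correlated observations can agree on a secret key by public discussion \cite{maurer,ac}. On an optical link, the correlation comes from the photons that travel from one terminal (Alice) to the other (Bob), and the photons lost on the way are assumed to reach an eavesdropper (Eve). The light may be modulated by Alice (Model~C) or emitted by a photon-pair source (Model~S). When the mean photon number $\ave$ per slot is small, a single arrival time can carry many secret bits. The natural figure of merit is then the \emph{photon efficiency}, the length of the key per photon received by Bob.

Building on \cite{kw}, Kochman, Wang, and Wornell \cite{kww} determined this efficiency up to a constant. Their main result is that, for every transmissivity $\eta\in(0,1]$ and in both models, the efficiency is at most
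\begin{equation}\label{eq:main-upper}
  \log\frac{1}{\eta\ave}+1+o(1),
\end{equation}
while pulse-position modulation (PPM) of single photons in Model~C, and ``enhanced frame-parsing'' in Model~S, achieve
\begin{equation}\label{eq:main-lower}
  \log\frac1\ave+o(1)\quad\text{and}\quad\log\frac1\ave-\frac{H_2(\eta)}{\eta}+o(1),
\end{equation}
respectively. Here $H_2$ is the binary entropy function. They also show that a term $\log\log(1/\ave)$ is lost by simple frame-parsing, and by every scheme that combines coherent states with direct detection.

The proofs in \cite{kww} control the leakage of pulse positions through the maximum entropy of Eve's multimode state. They draw on three theorems about quantum key capacities \cite{wilmink}, on the capacity of the bosonic channel \cite{giovannetti}, and on the second-order converse for the Poisson channel in the companion paper \cite{ww}. Later works compute the shared information or raw key rates of various framing schemes \cite{brougham,karimi}, and apply PPM to the bosonic wiretap channel \cite{hanggi}. Recently the exact key capacity of the channel was found \cite{pirandola,falco}, by means of teleportation simulation and the regularized relative entropy of entanglement. That result sharpens \eqref{eq:main-upper}, but it does not evaluate the direct-detection schemes.

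In this work we derive the results of \cite{kww} from privacy amplification, Slepian-Wolf coding, and textbook entropy inequalities, using none of the capacity theorems just listed. There are three observations.
\begin{itemize}
\item A pulse position is either revealed to Eve or erased, according to whether she receives a photon. The key rate from positions is thus a probability times the logarithm of the frame length. For laser pulses this holds up to a negligible error.
\item With direct detection, Model~S is a classical problem about two independent Poisson sequences. One expansion of a mutual information then serves for both slots and frames.
\item A laser pulse that causes a detection with probability $u$ delivers at least $u+u^2/2$ photons on average. The quadratic term forces the $\log\log(1/\ave)$ loss.
\end{itemize}
The first observation is a form of the ``tagging'' argument of quantum cryptography \cite{gllp}, which has been applied to time frames in \cite{zhang}. In \cite{kww} it is used for frames known to contain a single photon. The independence of Bob's and Eve's counts also appears in \cite{kww}, where it is obtained from a phase-averaged coherent-state representation. All the schemes below are those of \cite{kww}.

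Our Propositions~1--8 correspond, in order, to the eight propositions of \cite{kww}. Seven are proved as stated there or in a stronger form, including all those that make up \eqref{eq:main-upper} and \eqref{eq:main-lower}. The exception is Proposition~\ref{prp:C2}, on the coherent-state scheme. The constant term claimed in \cite{kww} is too large by $\eta/2$, and we determine its true value.\footnote{Our comments refer to the arXiv version of \cite{kww}. An erratum \cite{erratum} to the journal version exists. We have not seen its text, and claim no priority for any correction that it contains.}

Sections~\ref{sec:notation} and~\ref{sec:setting} fix the notation and the models, and Section~\ref{sec:background} collects the tools. Models~C and~S are treated in Sections~\ref{sec:C} and~\ref{sec:S}. Section~\ref{sec:discussion} compares the constants with the exact capacity.

\section{Notation}\label{sec:notation}

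Logarithms are natural. We write $|n\rangle$ for a number state and $|\alpha\rangle$ for a coherent state. The letters $H$ and $I$ denote entropy and mutual information, classical or quantum. We set
\begin{equation}
  g(x)\triangleq(x+1)\log(x+1)-x\log x,\qquad L\triangleq\log\frac1\ave .
\end{equation}
For small $x$, both $g(x)$ and $H_2(x)$ equal $x\log(e/x)+O(x^2)$. In expressions for rates and efficiencies, $O(\cdot)$ and $o(\cdot)$ refer to $\ave\downarrow0$ with $\eta\in(0,1]$ fixed, the blocklength having already been sent to infinity.

\section{Problem Setting}\label{sec:setting}

\subsection{The Optical Channel}

In each of $k$ slots, a beamsplitter divides the incoming light between Bob and a passive Eve according to
\begin{equation}\label{eq:split}
  |n\rangle\mapsto\sum_{m=0}^n\sqrt{\binom nm\eta^m(1-\eta)^{n-m}}\;|m\rangle^{\mathbb B}|n-m\rangle^{\mathbb E}.
\end{equation}
It maps $|\alpha\rangle$ to the product $|\sqrt\eta\,\alpha\rangle^{\mathbb B}|\sqrt{1-\eta}\,\alpha\rangle^{\mathbb E}$. Direct detection counts photons, and on $|\alpha\rangle$ the count is Poisson with mean $|\alpha|^2$. A nonzero count is called a \emph{click}. In all five schemes below, the detectors record only clicks.

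\subsection{Models C and S}

In Model~C, Alice draws random data $\vect X$ and sends a $k$-slot state that depends on $\vect X$, with at most $k\ave$ photons in expectation.

In Model~S, a source emits $|N\rangle|N\rangle$ in each slot, the numbers $N$ being independent and identically distributed (i.i.d.) Poisson variables of mean $\ave$. One half enters the beamsplitter. Alice keeps the other halves and measures them to obtain $\vect X$. As in the propositions of \cite{kww}, there is no loss on her side.

In both models, Bob measures his $k$ slots to obtain $\vect Y$. The measurements are arbitrary, and we include any private randomness in $\vect X$ and $\vect Y$. The terminals exchange public messages $\vect M$ and compute keys $S_A,S_B\in\mathcal S$. As $k\to\infty$ we require
\begin{equation}\label{eq:key}
  \Pr[S_A\ne S_B]\to0,\qquad \frac{H(S_A|\vect M,\mathbb E^k)}{\log|\mathcal S|}\to1 .
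\end{equation}
The key rate $R$ is the limit of $k^{-1}\log|\mathcal S|$, and the photon efficiency is $r\triangleq R/(\eta\ave)$.

\subsection{Frames}

A \emph{frame} consists of $b$ consecutive slots. There are $\ell=\lfloor k/b\rfloor$ frames, and we put $t\triangleq b\ave$. Unless stated otherwise, $b=\lceil1/(\ave L)\rceil$. Then $t=1/L+O(\ave)$, so
\begin{equation}\label{eq:b}
  t\to0,\qquad \log b=L-\log L+o(1),\qquad t\log b\to1 .
\end{equation}

\section{Background: Distilling a Key}\label{sec:background}

\subsection{Standard Tools}

We use two coding theorems, both of which are also used in \cite{kww}.

\begin{fact}[Privacy amplification \cite{rk}, {\cite[Chs.~3 and~5]{renner}}]\label{fact:PA}
Let $(K_i,W_i)$, $1\le i\le\ell$, be i.i.d., with $K_i$ finite-valued and $W_i$ a finite-dimensional classical or quantum system. Let $M$ be a classical message that, with probability tending to one, lies in a fixed set of at most $e^{\ell\rho}$ values. Universal hashing of $K^\ell$, at any rate below $H(K|W)-\rho$, gives a string that is asymptotically uniform and independent of $W^\ell$, $M$, and the hash function, in trace distance.
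\end{fact}

Secrecy in trace distance implies the entropy condition in \eqref{eq:key}, by continuity of conditional entropy \cite{af}.\footnote{The dimension assumption is harmless here. Eve's state in a frame will either lie in the span of $b$ vectors, or be a list of photon counts. The counts can be replaced by her clicks, given which they are independent of all that Alice and Bob record. Also, deleting from $K^\ell$ entries whose locations and values are known from $W^\ell$ does not change the conditional min-entropy on which Fact~\ref{fact:PA} rests.}

\begin{fact}[Slepian-Wolf coding \cite{sw}]\label{fact:SW}
Let $(A_i,B_i)$ be i.i.d. and finite-valued, and let $\rho>H(B|A)$. There is a function of $B^\ell$ with at most $e^{\ell\rho}$ values from which, given $A^\ell$, one can recover $B^\ell$ with probability tending to one.
\end{fact}

Our upper bounds start from a familiar inequality \cite{maurer,ac}.

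\begin{lemma}\label{lem:converse}
Every protocol satisfies $R\le\limsup_k k^{-1}I(\vect X;\vect Y)$.
\end{lemma}

\begin{proof}
Each message is a function of the earlier messages and of either $\vect X$ or $\vect Y$. By the chain rule, conditioning on the messages one at a time never increases the mutual information between $\vect X$ and $\vect Y$. Hence $I(S_A;S_B|\vect M)\le I(\vect X;\vect Y)$. By \eqref{eq:key} and Fano's inequality, the left-hand side is at least $(1-\delta_k)\log|\mathcal S|-\log2$, where $\delta_k\to0$.
\end{proof}

\subsection{The Key in a Pulse Position}

Consider a scheme with i.i.d. frames, in which the public messages disclose just the \emph{status} of each frame: selected, or rejected by a named terminal. Let $s$ be the probability of selection. Suppose that, in a selected frame, Alice and Bob hold the same uniform position $X\in\{1,\ldots,b\}$, and Eve holds a fixed state $\tau$ in slot $X$ and vacuum elsewhere. Let $v\triangleq\langle0|\tau|0\rangle$, and let $R$ be the key rate obtained by privacy amplification of the selected positions.

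\begin{lemma}\label{lem:position}
If $\tau$ is a mixture of number states, then
\begin{equation}\label{eq:position}
  R=\frac sb\,v\log b .
\end{equation}
If $\tau$ is pure, then $R$ lies between $\frac sb\bigl(v\log b-H_2(v)\bigr)$ and $\frac sb\,v\log b$.
\end{lemma}

\begin{proof}
Apply Fact~\ref{fact:PA} with $K=X$ in selected frames and $K=0$ in the others, with $W$ consisting of the status and Eve's state, and with no further message. This achieves the rate $\frac sbH(X|\mathbb E^b)$, the entropy being computed in a selected frame. No more is possible, since hashing cannot increase conditional entropy.

Let Eve count her photons. With probability $v$ she finds none, and $X$ remains uniform. Otherwise she learns $X$. Hence $H(X|\mathbb E^b)\le v\log b$. Equality holds for a mixture of number states, because counting then loses nothing.

If $\tau$ is pure, Eve's state is $\sqrt v\,|e_0\rangle+\sqrt{1-v}\,|e_X\rangle$. Here $|e_0\rangle$ is the vacuum and $|e_x\rangle$ has photons in slot $x$ only, so $|e_0\rangle,\ldots,|e_b\rangle$ are orthonormal. Then $H(X|\mathbb E^b)=\log b-H(\mathbb E^b)$. The entropy of Eve's average state is at most that of its diagonal in this basis, which is $H_2(v)+(1-v)\log b$.
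\end{proof}

\section{Key Distribution in Model C}\label{sec:C}

We begin with the bound \eqref{eq:main-upper}.

\begin{proposition}\label{prp:Cmax}
Every protocol in Model~C satisfies
\begin{equation}\label{eq:Cmax}
  r\le\frac{g(\eta\ave)}{\eta\ave}=\log\frac1{\eta\ave}+1+o(1).
\end{equation}
\end{proposition}

\begin{proof}
Holevo's bound \cite{nc} gives $I(\vect X;\vect Y)\le H(\mathbb B^k)$. Bob's state has at most $k\eta\ave$ photons in expectation. Its relative entropy with respect to $k$ thermal states of mean $\eta\ave$ is nonnegative, which gives $H(\mathbb B^k)\le kg(\eta\ave)$. Now apply Lemma~\ref{lem:converse}.
\end{proof}

\emph{Note:} The bound survives if the terminals keep quantum memories and talk between channel uses, by an argument like that of \cite{dqsw}. Let Eve count her photons, and let $T$ consist of her counts and the messages. If Alice and Bob purify their randomness and discard nothing, their joint state given $T$ is pure, so their entropies agree. Call the average of this entropy $h$. A message from one terminal cannot increase $h$, by concavity of the other's entropy. A channel use adds at most the entropy of the received slot, by concavity and subadditivity. Thus in the end $I(S_A;S_B|T)\le h\le kg(\eta\ave)$, and Fano's inequality applies as in Lemma~\ref{lem:converse}.

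\subsection{Single-Photon Pulses}

\begin{scheme}{C-1}
\item Take $b=\lceil1/\ave\rceil$. In each frame, Alice sends $|1\rangle$ in an independent, uniformly chosen slot, and vacuum in the others.
\item Bob selects and announces the frames in which he has a click.
\item The pulse positions in these frames form the key.
\end{scheme}

\begin{proposition}\label{prp:C1}
Scheme~C-1 generates a secret key, and $r_{\textnormal{C-1}}=\log(1/\ave)+o(1)$.
\end{proposition}

\begin{proof}
We argue as in \cite{kww}. A frame is selected with probability $\eta$, whatever the position. Bob then has the only photon, so he knows the position and Eve has vacuum. This is the case $v=1$ of Lemma~\ref{lem:position}, in which the positions are secret without hashing. By the law of large numbers, $r_{\textnormal{C-1}}=(\log b)/(b\ave)$, and $b\ave=1+O(\ave)$.
\end{proof}

\subsection{Laser Pulses}

In \cite{kww} the next bound is deduced, with an unspecified constant term, from the converse theorem of \cite{ww}. We prove it directly. Comparing the output with a fixed distribution is a standard first step for the Poisson channel \cite{lsvw,ww}. What keeps the proof short is \eqref{eq:oneline}, which handles all pulse energies at once.

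\begin{proposition}\label{prp:coh}
If Alice sends coherent states and Bob uses direct detection, then for $\ave\le e^{-8}$,
\begin{equation}
  r\le\log\frac1\ave-\log\log\frac1\ave+1+\frac1\eta .
\end{equation}
\end{proposition}

\begin{proof}
Consider one slot, with random input $|\alpha\rangle$. Given $\vect X$, Bob's count $Y$ is Poisson with mean $\xi=\eta|\alpha|^2$, and his click probability is $U=1-e^{-\xi}$. Compare $Y$ with the distribution $Q(0)=1/(1+\ave)$, $Q(y)=2^{-y}\ave/(1+\ave)$ for $y\ge1$. This gives
\begin{equation}\label{eq:HY}
  H(Y)\le\E{-\log Q(Y)}\le\ave+\E{\xi}+L\,\E{U}.
\end{equation}
Since the click is a function of $Y$,
\begin{equation}\label{eq:HYX}
  H(Y|\vect X)\ge\E{H_2(U)}\ge-\E{U\log U}.
\end{equation}
Put $\Lambda=L-\log L$, so that $L/e\le\Lambda/2$ for $L\ge8$. Using $\log z\le z/e$ and $\xi=-\log(1-U)\ge U+U^2/2$, we get
\begin{equation}\label{eq:oneline}
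  LU+U\log U=\Lambda U+U\log(LU)\le\Lambda\Bigl(U+\frac{U^2}2\Bigr)\le\Lambda\xi .
\end{equation}
By \eqref{eq:HY}--\eqref{eq:oneline}, $I(\vect X;Y)\le\ave+(\Lambda+1)\E{\xi}$. The counts in different slots are independent given $\vect X$, so summing over slots yields $I(\vect X;\vect Y)\le k\ave+(\Lambda+1)k\eta\ave$. Lemma~\ref{lem:converse} completes the proof.
\end{proof}

PPM meets this bound up to a constant.

\begin{scheme}{C-2}
\item In each frame, Alice sends the coherent state $|\sqrt t\rangle$ in an independent, uniformly chosen slot, and vacuum in the others.
\item Bob selects and announces the frames in which he has a click.
\item The terminals apply privacy amplification to the pulse positions in these frames.
\end{scheme}

\begin{proposition}\label{prp:C2}
Scheme~C-2 has photon efficiency
\begin{equation}\label{eq:C2}
  r_{\textnormal{C-2}}=\log\frac1\ave-\log\log\frac1\ave-1+\frac\eta2+o(1).
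\end{equation}
\end{proposition}

\begin{proof}
Given the position, Bob's and Eve's states form a product. So Lemma~\ref{lem:position} applies with $\tau$ pure, $s=1-e^{-\eta t}$, and $v=e^{-(1-\eta)t}$. As $H_2(v)\to0$ and $s\le\eta t$,
\begin{IEEEeqnarray}{rCl}
  r_{\textnormal{C-2}}&=&\frac{sv}{\eta t}\log b+o(1)\nonumber\\
  &=&\Bigl(1-\bigl(1-\tfrac\eta2\bigr)t+O(t^2)\Bigr)\log b+o(1).
\end{IEEEeqnarray}
Now use \eqref{eq:b}.
\end{proof}

\emph{Note:} Proposition~4 of \cite{kww} claims a constant term of at least $-1+\eta$, which \eqref{eq:C2} rules out. The last step of its proof omits a term $-(\eta t/2)L$, which tends to $-\eta/2$. The first two terms are unaffected.

\section{Key Distribution in Model S}\label{sec:S}

\begin{proposition}\label{prp:Smax}
Every protocol in Model~S satisfies \eqref{eq:Cmax}.
\end{proposition}

\begin{proof}
Bob again receives $k\eta\ave$ photons in expectation, so the proof of Proposition~\ref{prp:Cmax} applies unchanged. So does the note after it, since Alice could prepare the source state herself.
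\end{proof}

From now on Alice and Bob record clicks, which we may regard as functions of their photon counts. By \eqref{eq:split}, when they count $n$ and $m$ photons, Eve is left with the number state $|n-m\rangle$. Her system is therefore just a classical count. Moreover, \eqref{eq:split} splits a Poisson number binomially, and we arrive at the following description.

\medskip
\noindent\emph{Bob's and Eve's counts are independent Poisson variables, of means $\eta\ave$ and $(1-\eta)\ave$ per slot. Alice's count is their sum.}
\medskip

Consider a group of slots in which the source emits $x$ pairs on average. Let $A$ and $B$ indicate whether Alice and Bob, respectively, have a click in the group. Since $B=1$ implies $A=1$, the mutual information $I(A;B)$ is
\begin{equation}
  J(x)\triangleq H_2(1-e^{-\eta x})-(1-e^{-x})\,H_2\!\left(\frac{1-e^{-\eta x}}{1-e^{-x}}\right).
\end{equation}
As $x\downarrow0$, the fraction tends to $\eta$, and so
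\begin{equation}\label{eq:J}
  \frac{J(x)}{\eta x}=\log\frac1{\eta x}+1-\frac{H_2(\eta)}\eta+o(1).
\end{equation}

\subsection{Coding over Slots}

\begin{scheme}{S-1}
\item Bob conveys his click sequence to Alice with an optimal Slepian-Wolf code.
\item The terminals apply privacy amplification to this sequence.
\end{scheme}

\begin{proposition}\label{prp:S1}
Scheme~S-1 has key rate $J(\ave)$, and hence
\begin{equation}\label{eq:S1}
  r_{\textnormal{S-1}}=\log\frac1{\eta\ave}+1-\frac{H_2(\eta)}\eta+o(1).
\end{equation}
\end{proposition}

\begin{proof}
Bob's clicks are independent of Eve's counts. Facts~\ref{fact:PA} and~\ref{fact:SW} therefore give every rate below $H(B)-H(B|A)=J(\ave)$, and Lemma~\ref{lem:converse} allows no higher rate. Now use \eqref{eq:J}.
\end{proof}

\subsection{Simple Frame-Parsing}

The code in Scheme~S-1 must operate on very sparse sequences. The next scheme needs no error correction.

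\begin{scheme}{S-2}
\item Bob announces the frames in which he has a click.
\item Among these, Alice selects and announces the frames in which she has exactly one click.
\item The terminals apply privacy amplification to the click positions in the selected frames.
\end{scheme}

\begin{proposition}\label{prp:S2}
For every frame length $b$, Scheme~S-2 has key rate
\begin{equation}\label{eq:S2exact}
  R_{\textnormal{S-2}}=(e^{\eta\ave}-1)\,e^{-t}\log b .
\end{equation}
For $b=\lceil1/(\ave L)\rceil$ this gives
\begin{equation}\label{eq:S2}
  r_{\textnormal{S-2}}=\log\frac1\ave-\log\log\frac1\ave-1+o(1).
\end{equation}
\end{proposition}

\begin{proof}
A frame is selected with position $x$ exactly when Bob receives a photon in slot $x$ and the source emits nothing in the other slots. This event does not involve Eve's count in slot $x$. So \eqref{eq:position} holds with
\begin{equation}
  s=b\,(1-e^{-\eta\ave})\,e^{-(b-1)\ave},\qquad v=e^{-(1-\eta)\ave},
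\end{equation}
which is \eqref{eq:S2exact}. For the stated $b$ we have $\ave=o(t^2)$, so $r_{\textnormal{S-2}}=(1-t+O(t^2))\log b$. Now use \eqref{eq:b}.
\end{proof}

\subsection{Enhanced Frame-Parsing}

The $\log\log(1/\ave)$ term is recovered by combining the last two schemes. Let $\tilde A_i$ and $\tilde B_i$ indicate whether Alice and Bob have a click in frame $i$.

\begin{scheme}{S-3}
\item Bob sends an optimal Slepian-Wolf message $M_B$, from which Alice recovers $\tilde B^\ell$ using $\tilde A^\ell$.
\item Alice sends a bit string $M_A$ with one flag for each frame in which $\tilde B_i=1$, in order and without frame labels. The flag is $1$ if she has exactly one click in that frame, and $0$ otherwise.
\item Privacy amplification of $\tilde B^\ell$ gives the first part of the key.
\item Privacy amplification of the click positions in the frames with flag $1$ gives the second part.
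\end{scheme}

\begin{proposition}\label{prp:S3}
For every frame length $b$ with $t^2\le1/2$,
\begin{equation}\label{eq:S3exact}
  R_{\textnormal{S-3}}\ge R_{\textnormal{S-2}}+\frac{J(t)-H_2(t^2)}{b}.
\end{equation}
For $b=\lceil1/(\ave L)\rceil$ this gives
\begin{equation}\label{eq:S3}
  r_{\textnormal{S-3}}\ge\log\frac1{\eta\ave}-\frac{H_2(\eta)}\eta+o(1).
\end{equation}
\end{proposition}

\begin{proof}
We may replace Alice's estimate of $\tilde B^\ell$ by its true value, since the two differ with vanishing probability.

The first part of the key is Scheme~S-1 run on frames, with the extra message $M_A$. A zero flag requires at least two photon pairs in a frame, which has probability at most $t^2/2$. So, with probability tending to one, $M_A$ has length at most $\ell$ and at most $t^2\ell$ zeros. There are at most $(\ell+1)e^{\ell H_2(t^2)}$ such strings. Facts~\ref{fact:PA} and~\ref{fact:SW} thus give every rate below $J(t)-H_2(t^2)$ per frame.

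The second part is the key of Scheme~S-2, which is secret even when Eve is told $\tilde B^\ell$ and the flags. These determine both messages and, with the independently chosen first hash function, the first part of the key. The two parts are therefore jointly secret and their rates add, proving \eqref{eq:S3exact}.

Divide \eqref{eq:S3exact} by $\eta\ave$. Since $H_2(t^2)=o(t)$, equations \eqref{eq:b}, \eqref{eq:J}, and \eqref{eq:S2} give
\begin{equation}
  r_{\textnormal{S-3}}\ge(\log b-1)+\Bigl(\log\frac1{\eta t}+1-\frac{H_2(\eta)}\eta\Bigr)+o(1).
\end{equation}
This is \eqref{eq:S3}, because $b/t=1/\ave$.
\end{proof}

The bound \eqref{eq:S3} exceeds the one in \eqref{eq:main-lower} by $\log(1/\eta)\ge0$. Together with Propositions~\ref{prp:Cmax}, \ref{prp:C1}, and~\ref{prp:Smax}, it establishes the main result of \cite{kww}.

\emph{Note:} The division of the key into two parts follows \cite[Appendix~C]{kww}. There the flags are bounded by their number, about $\eta t\ell$, but this term changes sign and is then dropped. Subtracting it would cost a constant per photon. Counting only strings with few zeros shows that the cost in fact vanishes.

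\section{Discussion: The Constant Term}\label{sec:discussion}

The proofs above do not use the exact key capacity, but it puts their constants in perspective. Under trace-distance secrecy, which all five schemes provide, the capacity is $g(\ave)-g((1-\eta)\ave)$ \cite{pirandola,falco}. Dividing by $\eta\ave$ and expanding gives the right-hand side of \eqref{eq:S1}. Scheme~S-1 is thus optimal up to $o(1)$, and by \eqref{eq:S3} Scheme~S-3 loses asymptotically at most one nat per photon, whatever the transmissivity.

That nat is the term $t\log b$, which comes from frames containing more than one photon pair. With the shorter frames $b=\lceil1/(\ave L^2)\rceil$ it vanishes, and \eqref{eq:S2exact} and \eqref{eq:S3exact} show that Scheme~S-3 then attains \eqref{eq:S1} as well. The price is a sparser input to the Slepian-Wolf code: the fraction of ones falls from about $\eta/L$ to about $\eta/L^2$, still far above the fraction $\eta\ave$ in Scheme~S-1.

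Loss on Alice's side, dark counts, and active eavesdropping are discussed informally in \cite{kww}, and we have not treated them. In those settings Eve's photons need not lie in the slot that carries the key, so Lemma~\ref{lem:position} does not apply as it stands.

\begin{thebibliography}{99}

\bibitem{maurer} U.~M. Maurer, ``Secret key agreement by public discussion from common information,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, no.~3, pp. 733--742, 1993.

\bibitem{ac} R.~Ahlswede and I.~Csisz\'ar, ``Common randomness in information theory and cryptography---Part~I: Secret sharing,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, no.~4, pp. 1121--1132, 1993.

\bibitem{kw} Y.~Kochman and G.~W. Wornell, ``On high-efficiency optical communication and key distribution,'' in \emph{Proc. Inf. Theory and Applications Workshop}, 2012.

\bibitem{kww} Y.~Kochman, L.~Wang, and G.~W. Wornell, ``Toward photon-efficient key distribution over optical channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~8, pp. 4958--4972, 2014; arXiv:1407.5883.

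\bibitem{wilmink} R.~Wilmink, ``Quantum broadcast channels and cryptographic applications for separable states,'' Ph.D. dissertation, Universit\"at Bielefeld, 2003.

\bibitem{giovannetti} V.~Giovannetti, S.~Guha, S.~Lloyd, L.~Maccone, J.~H. Shapiro, and H.~P. Yuen, ``Classical capacity of the lossy bosonic channel: The exact solution,'' \emph{Phys. Rev. Lett.}, vol.~92, 027902, 2004.

\bibitem{ww} L.~Wang and G.~W. Wornell, ``A refined analysis of the Poisson channel in the high-photon-efficiency regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~7, 2014; arXiv:1401.5767.

\bibitem{brougham} T.~Brougham, C.~F. Wildfeuer, S.~M. Barnett, and D.~J. Gauthier, ``The information of high-dimensional time-bin encoded photons,'' arXiv:1506.04420, 2015.

\bibitem{karimi} E.~Karimi, E.~Soljanin, and P.~Whiting, ``Increasing the raw key rate in energy-time entanglement based quantum key distribution,'' arXiv:2001.09049, 2020.

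\bibitem{hanggi} E.~H\"anggi, I.~M\'endez Veiga, and L.~Wang, ``An efficient secret communication scheme for the bosonic wiretap channel,'' arXiv:2512.08623, 2025.

\bibitem{pirandola} S.~Pirandola, ``Energy-constrained two-way capacities of pure-loss and quantum-limited amplifier channels,'' arXiv:2610.06832, 2026.

\bibitem{falco} A.~Falco, F.~A. Mele, L.~Lami, and V.~Giovannetti, ``Energy-constrained two-way capacities of the pure-loss channel,'' arXiv:2610.12365, 2026.

\bibitem{gllp} D.~Gottesman, H.-K. Lo, N.~L\"utkenhaus, and J.~Preskill, ``Security of quantum key distribution with imperfect devices,'' \emph{Quantum Inf. Comput.}, vol.~4, no.~5, pp. 325--360, 2004.

\bibitem{zhang} Z.~Zhang, J.~Mower, D.~Englund, F.~N.~C. Wong, and J.~H. Shapiro, ``Unconditional security of time-energy entanglement quantum key distribution using dual-basis interferometry,'' arXiv:1311.0825, 2013.

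\bibitem{erratum} Y.~Kochman, L.~Wang, and G.~W. Wornell, Erratum to ``Toward photon-efficient key distribution over optical channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~9, p.~5805, 2014.

\bibitem{rk} R.~Renner and R.~K\"onig, ``Universally composable privacy amplification against quantum adversaries,'' in \emph{Proc. Theory of Cryptography Conf.}, 2005, pp. 407--425.

\bibitem{renner} R.~Renner, ``Security of quantum key distribution,'' Ph.D. dissertation, ETH Zurich, 2005; arXiv:quant-ph/0512258.

\bibitem{af} R.~Alicki and M.~Fannes, ``Continuity of quantum conditional information,'' \emph{J. Phys. A}, vol.~37, pp. L55--L57, 2004.

\bibitem{sw} D.~Slepian and J.~K. Wolf, ``Noiseless coding of correlated information sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, no.~4, pp. 471--480, 1973.

\bibitem{nc} M.~A. Nielsen and I.~L. Chuang, \emph{Quantum Computation and Quantum Information}. Cambridge University Press, 2000.

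\bibitem{dqsw} D.~Ding, Y.~Quek, P.~W. Shor, and M.~M. Wilde, ``Entropy bound for the classical capacity of a quantum channel assisted by classical feedback,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2019.

\bibitem{lsvw} A.~Lapidoth, J.~H. Shapiro, V.~Venkatesan, and L.~Wang, ``The Poisson channel at low input powers,'' arXiv:0810.3564, 2008.

\end{thebibliography}

\end{document}
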